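\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\score}[1]{{*}\text{-}\mathrm{core}(#1)}

\begin{document}

\title{The $*$-core formula via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A30, 13A35, 13B22}
\keywords{tight closure, special tight closure, reduction, core}

\begin{abstract}
We give a short proof of the criteria of Fouli, Vassilev and Vraciu \cite{FVV} for the formula $\score{I}=J(J:I)=I(J:I)$, where $J$ is a minimal $*$-reduction of $I$. The criteria follow from Nakayama's lemma and Krull's intersection theorem, with no use of $*$-spread and under weaker hypotheses. We also shorten the proof of the special tight closure decomposition that enters their statement. The formulas for parameter ideals, for Frobenius powers, and for rings whose test ideal is the maximal ideal then follow from one corollary.
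\end{abstract}

\maketitle

\section{Introduction}

In \cite{FVV}, Fouli, Vassilev and Vraciu computed the $*$-core for several classes of ideals in characteristic $p>0$. A \emph{$*$-reduction} of an ideal $I$ is an ideal $K$ with $K\subseteq I\subseteq K^*$, and $\score{I}$, introduced in \cite{FV}, is the intersection of all such $K$. The model is the core of Rees and Sally \cite{RS}, for which formulas of the shape $I(J:I)$ were found by Huneke and Swanson \cite{HS} and by Corso, Polini and Ulrich \cite{CPU}.

The main theorem of \cite{FVV} is its Theorem~3.4; all numbering and comparisons below refer to the arXiv version. Let $(R,\m)$ be an excellent normal local ring with perfect residue field. (Excellence is a standing assumption made in the introduction of \cite{FVV}.) Let $J$ be a minimal $*$-reduction of $I$, minimally generated by $f_1,\ldots,f_n$. The theorem says that $I=J+(u_1,\ldots,u_s)$ for some elements $u_j$ of the special tight closure $J^{*sp}$, and that
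\begin{enumerate}[(a)]
\item $\score{I}\subseteq J(J:I)$, provided that $(f_1,\ldots,\widehat{f_i},\ldots,f_n):f_i\subseteq J:I$ and $u_j(J:u_j)\subseteq J(J:I)$ for all $i,j$;
\item $\score{I}\supseteq J(J:I)$, provided that $u_j(J:I)\subseteq\m J(J:I)$ for all $j$;
\item $\score{I}=J(J:I)=I(J:I)$ when all of these conditions hold.
\end{enumerate}

The proof in \cite{FVV} first puts the generators of every minimal $*$-reduction into a normal form. That step relies on Epstein's theorem that $*$-spread is well defined \cite{Ep1}, on Vraciu's characterization of minimal $*$-reductions \cite{Vr2}, and on a colon estimate of Aberbach \cite{Ab}. Part (b) is then obtained by solving a square linear system whose size is $n$ times the number of generators of $J:I$. The formula is quoted in later work \cite{ERV1,ERV2}, but we know of no other proof.

We avoid choosing generators for the other $*$-reductions. Put $U=(u_1,\ldots,u_s)$. Applying the minimality of $J$ to its subideal $J\cap(K+U)$ shows that the $*$-reductions of $I$ are exactly the ideals $K$ with $K+U=I$. Multiplying this equation by $J:I$ and using Nakayama's lemma gives (b). This removes the normal form, the three results behind it, and the linear system from the proof of (a)--(c). The short computation that finishes (a) is the one in \cite{FVV}. The closest earlier description of $*$-reductions is \cite[Theorem~1.13]{Vr2}, which treats the case where $I$ is tightly closed, $U=I^{*sp}$, and the number of generators of $K$ is the $*$-spread.

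The paper is arranged as follows. Section~2 fixes notation and proves the form of Epstein's Nakayama lemma that we need. In Section~3 we prove (a)--(c) over any local ring with a test element, with a weaker condition in (b) (Theorem~\ref{main}). The existence of the $u_j$ is a theorem of Huneke and Vraciu \cite{HV}, which \cite{FVV} quotes; we give a shorter proof of it as well (Proposition~\ref{decomp}), and here we do use Aberbach's estimate. We then deduce the three formulas of \cite{FVV} (Theorems~\ref{sop}, \ref{maximal} and~\ref{frob}). The first needs no assumption of normality, excellence or Cohen--Macaulayness, and the first and third allow any residue field. Section~4 contains two examples concerning the hypotheses.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring of characteristic $p>0$, and $R^0$ is the complement of the union of its minimal primes. The letters $q$, $q_0$, $Q$ stand for powers of $p$, including $1$. Our reference for tight closure is \cite{HH1}.

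\begin{dfn}
Let $J$ be an ideal and put $J^{[q]}=(x^q\mid x\in J)$.
\begin{enumerate}[(a)]
\item The \emph{tight closure} $J^*$ consists of those $x$ for which some $c\in R^0$ satisfies $cx^q\in J^{[q]}$ for all $q\gg0$.
\item The \emph{test ideal} is $\tau=\bigcap_{\fa}(\fa:\fa^*)$, where $\fa$ runs over all ideals. A \emph{test element} is an element of $\tau\cap R^0$.
\item The \emph{special tight closure} $J^{*sp}$ \cite{Vr1} consists of those $x$ with $x^q\in(\m J^{[q]})^*$ for some $q$.
\end{enumerate}
\end{dfn}

We freely use the elementary rules $(J^*)^*=J^*$, $\fa J^*\subseteq(\fa J)^*$ and $(J^*)^{[q]}\subseteq(J^{[q]})^*$. By the last rule, a test element $c$ satisfies $c(J^*)^{[q]}\subseteq J^{[q]}$ for every $q$, and the condition in (c) persists when $q$ is increased. Thus $J^{*sp}$ is an ideal between $\m J$ and $J^*$, and one $q$ serves for all its elements.

The next lemma is due to Epstein; see \cite[Proposition~2.1]{Ep1} and \cite[Section~3]{Ep2}. We include his argument.

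\begin{lemma}\label{nak}
Suppose that $R$ has a test element $c$. If $J,K,U$ are ideals with $U\subseteq J^{*sp}$ and $J\subseteq(K+U)^*$, then $J\subseteq K^*$.
\end{lemma}

\begin{proof}
Choose $q$ with $U^{[q]}\subseteq(\m J^{[q]})^*$. Then $J^{[q]}\subseteq(K^{[q]}+\m J^{[q]})^*$. Substituting this inclusion into itself gives $J^{[q]}\subseteq(K^{[q]}+\m^rJ^{[q]})^*$ for every $r\geq1$. By Krull's intersection theorem,
\[
cJ^{[qQ]}\subseteq\bigcap_r\bigl(K^{[qQ]}+\m^r\bigr)=K^{[qQ]}\quad\text{for all }Q.\qedhere
\]
\end{proof}

For generators $\ff=f_1,\ldots,f_n$ of an ideal $J$, write $\ff^q=f_1^q,\ldots,f_n^q$ and
\[
Z(\ff)=\sum_i\bigl((f_1,\ldots,\widehat{f_i},\ldots,f_n):f_i\bigr).
\]
This ideal is generated by the coefficients of the relations on $\ff$. Hence, for any ideal $\fa$,
\begin{equation}\label{coeff}
\sum_i a_if_i\in\fa J\quad\Longrightarrow\quad a_1,\ldots,a_n\in\fa+Z(\ff).
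\end{equation}

We close with two standard results, which are also used in \cite{FVV} and \cite{HV}. Neither is needed for parts (a)--(c) of Theorem~\ref{main}.

\begin{prop}\label{quoted}
Let $R$ be excellent and normal.
\begin{enumerate}[\upshape(a)]
\item \textup{(\cite[Theorem~6.1]{HH2})} If $c\neq0$ and $R_c$ is regular, then some power of $c$ is a test element.
\item \textup{(\cite[Proposition~2.4]{Ab})} If $f\notin\fa^*$, there is a $q_0$ such that $\fa^{[q]}:f^q\subseteq\m^{[q/q_0]}$ for all $q\geq q_0$.
\end{enumerate}
\end{prop}

Aberbach proves (b) for excellent analytically irreducible local rings, which include the excellent normal ones. It follows from (a) that $R$ has test elements $c,d$ with $(c):d=(c)$. Indeed, take $c=d=1$ if $R$ is regular. Otherwise the ideal of the singular locus has grade at least two by normality, and we take powers of a regular sequence of length two in it.

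\section{Criteria and formulas for the $*$-core}

We begin by describing all $*$-reductions of $I$, minimal or not.

\begin{lemma}\label{red}
Suppose that $R$ has a test element. Let $J$ be a minimal $*$-reduction of $I$, and suppose that $I=J+U$ with $U\subseteq J^{*sp}$. Then an ideal $K\subseteq I$ is a $*$-reduction of $I$ if and only if $K+U=I$.
\end{lemma}

\begin{proof}
If $K+U=I$, then $J\subseteq K^*$ by Lemma~\ref{nak}, so $I\subseteq K^*$.

Conversely, let $K$ be a $*$-reduction and put $J'=J\cap(K+U)$. Since $K\subseteq J+U$, we have $K\subseteq J'+U$. Hence $J\subseteq K^*\subseteq(J'+U)^*$, and $J'$ is a $*$-reduction of $I$ by Lemma~\ref{nak}. Minimality forces $J'=J$. Thus $J\subseteq K+U$, and so $K+U=I$.
\end{proof}

\begin{theorem}\label{main}
Let $J=(f_1,\ldots,f_n)$ be a minimal $*$-reduction of $I$, and put $L=J:I$. Assume that $R$ has a test element and that $I=J+U$ with $U=(u_1,\ldots,u_s)\subseteq J^{*sp}$.
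\begin{enumerate}[\upshape(a)]
\item If $Z(\ff)\subseteq L$ and $u_j(J:u_j)\subseteq JL$ for all $j$, then $\score{I}\subseteq JL$.
\item If $UL\subseteq\m JL$, or more generally if $UL\subseteq\m IL+\tau I$, then $JL\subseteq IL\subseteq\score{I}$.
\item Under the conditions of both \textup{(a)} and \textup{(b)}, $\score{I}=JL=IL$.
\end{enumerate}
A test element and such an ideal $U$ exist whenever $R$ is excellent and normal with perfect residue field.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{red}, each $J_{ij}=(f_1,\ldots,f_i+u_j,\ldots,f_n)$ is a $*$-reduction of $I$. Suppose that $a=\sum_ka_kf_k\in J$ lies in every $J_{ij}$. Fix $i,j$ and write $a=\sum_kb_kf_k+b_iu_j$. Then
\[
\sum_k(a_k-b_k)f_k=b_iu_j\in J\cap(u_j)=u_j(J:u_j)\subseteq JL.
\]
By \eqref{coeff}, $a_i-b_i\in L$, so $a_iu_j=(a_i-b_i)u_j+b_iu_j\in J$. As $i,j$ are arbitrary, every $a_i$ lies in $J:U=L$.

(b) Let $K$ be any $*$-reduction of $I$. Then $\tau I\subseteq K$, and Lemma~\ref{red} gives
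\[
IL=KL+UL\subseteq K+\m IL.
\]
By Nakayama's lemma applied to $(IL+K)/K$, we get $IL\subseteq K$.

Part (c) follows from (a) and (b). For the last assertion, a test element exists by Proposition~\ref{quoted}(a), and Proposition~\ref{decomp}(b) below shows that $U=I\cap J^{*sp}$ satisfies $I=J+U$.
\end{proof}

The proof also shows that $\score{I}=J\cap\bigcap_{i,j}J_{ij}$ in case (c), as in \cite[Corollary~3.5]{FVV}.

We turn to the existence of $U$. Part (b) of the next proposition is due to Huneke and Vraciu \cite[Theorem~2.1]{HV}, and part (a) is a variant of \cite[Theorem~4.5]{Ep1}. The construction of $v$ below comes from \cite[Lemma~2.3]{HV}. The proofs in \cite{HV} and \cite{Ep1} go on to compare this construction for successive values of $q$ and then argue by contradiction. We show directly that one large $q$ suffices. The final extraction of roots is the one used for Frobenius closure in \cite[Section~4]{Ep2}.

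\begin{prop}\label{decomp}
Let $R$ be excellent and normal, and let $J$ be a minimal $*$-reduction of some ideal.
\begin{enumerate}[\upshape(a)]
\item For each $r\geq1$, we have $(J^*)^{[q]}\subseteq J^{[q]}+(\m^rJ^{[q]})^*$ for all $q\gg0$.
\item If $R/\m$ is perfect, then $J^*=J+J^{*sp}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\ff$ minimally generate $J$. No $f_i$ is in the tight closure of the others, so Proposition~\ref{quoted}(b) gives a $q_0$ with
\begin{equation}\label{deep}
Z(\ff^q)\subseteq\m^{q/q_0}\quad\text{for all }q\geq q_0.
\end{equation}
Take test elements $c,d$ with $(c):d=(c)$. By the Artin--Rees lemma in $R$ and in $R/(c)$, there is an $h$ such that, for all $M\geq h$,
\begin{equation}\label{AR}
\m^M:c\subseteq\m^{M-h}\qquad\text{and}\qquad\bigl((c)+\m^M\bigr):d\subseteq(c)+\m^{M-h}.
\end{equation}
Let $\m$ be generated by $\mu\geq1$ elements, so that $\m^{\mu Q}\subseteq\m^{[Q]}$ for all $Q$. Fix any $q$ with $N:=q/q_0\geq2h+r\mu$.

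Given $u\in J^*$, write $cu^q=\sum a_if_i^q$. Then $\sum da_if_i^q=c(du^q)\in cJ^{[q]}$, so $da_i\in(c)+\m^N$ by \eqref{coeff} and \eqref{deep}. By \eqref{AR}, $a_i\in cb_i+\m^{N-h}$ for some $b_i\in R$. Thus
\[
v:=u^q-\sum b_if_i^q\in(J^{[q]})^*\qquad\text{satisfies}\qquad cv\in\m^{N-h}J^{[q]}.
\]
For any $Q$, write $cv^Q=\sum w_if_i^{qQ}$. Then
\[
\sum c^Qw_if_i^{qQ}=c(cv)^Q\in\m^{(N-h)Q}J^{[qQ]},
\]
so $c^Qw_i\in\m^{(N-h)Q}$ by \eqref{coeff} and \eqref{deep}. Applying the first inclusion of \eqref{AR} $Q$ times gives $w_i\in\m^{(N-2h)Q}\subseteq(\m^r)^{[Q]}$. Hence $v\in(\m^rJ^{[q]})^*$.

(b) Take $r=1$ above, and choose $\beta_i\in R$ with $\beta_i^q\equiv b_i\pmod{\m}$. Then $(u-\sum\beta_if_i)^q\in v+\m J^{[q]}\subseteq(\m J^{[q]})^*$, so $u-\sum\beta_if_i\in J^{*sp}$.
\end{proof}

This completes the proof of the main theorem. Because of the extra term $\tau I$ in its part (b), the three applications in \cite{FVV} all fall under one corollary.

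\begin{cor}\label{one}
In the setting of Theorem~\ref{main}, if $Z(\ff)\subseteq L$ and $J\cap U\subseteq\tau J$, then $\score{I}=JL=IL$.
\end{cor}

\begin{proof}
Both $u_j(J:u_j)$ and $UL$ lie in $J\cap U\subseteq\tau J$, and $\tau\subseteq L$.
\end{proof}

In two of the applications we must check that a given $*$-reduction is minimal. The following suffices; compare \cite[Proposition~3.3]{Vr1}.

\begin{lemma}\label{minimal}
Suppose that $R$ has a test element $c$, and let $J=(f_1,\ldots,f_n)$. If $\bigcap_qZ(\ff^q)=0$, then $J$ has no proper $*$-reduction.
\end{lemma}

\begin{proof}
Suppose that $K\subsetneq J\subseteq K^*$. The image of $K$ in $J/\m J$ is a proper subspace, so $J$ has generators $\mathbf g=g_1,\ldots,g_n$ with $K\subseteq(g_2,\ldots,g_n)+\m J$. By Lemma~\ref{nak}, $g_1\in(g_2,\ldots,g_n)^*$, so $c\in Z(\mathbf g^q)$ for all $q$. But $Z(\mathbf g^q)=Z(\ff^q)$, both being the Fitting ideal $\operatorname{Fitt}_{n-1}(J^{[q]})$. Hence $c=0$, a contradiction.
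\end{proof}

The next result extends \cite[Theorem~3.6]{FVV}. It starts from the same colon computation.

\begin{theorem}\label{sop}
Let $x_1,\ldots,x_n\in\m$ be a regular sequence with $n\geq2$ and $x_1,x_2\in\tau$. Let $t\geq2$ and $J=(x_1^t,x_2^t,x_3,\ldots,x_n)$. Every ideal $I$ with $J\subseteq I\subseteq J^*$ satisfies $\score{I}=J(J:I)=I(J:I)$.
\end{theorem}

\begin{proof}
The element $x_1$ is a test element. The given generators $\ff$ of $J$ form a regular sequence, so $Z(\ff^q)\subseteq J^{[q]}$ for all $q$. Thus $Z(\ff)\subseteq J:I$, and $J$ is a minimal $*$-reduction of $I$ by Lemma~\ref{minimal}.

Put $\fa=(x_1,\ldots,x_n)$ and $\Delta=(x_1x_2)^{t-1}$. The usual colon formulas for regular sequences give $J:\fa=J+(\Delta)$ and $J^{[q]}:\Delta^q=\fa^{[q]}$. Since $\fa\subseteq\tau+J$, we have $I\subseteq J:\fa$. Hence $I=J+U$ with $U=I\cap(\Delta)$. For every $q$,
\[
x_1U^{[q]}\subseteq J^{[q]}\cap(\Delta^q)=(\Delta\fa)^{[q]}\subseteq\bigl((x_1,x_2)J\bigr)^{[q]}.
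\]
Therefore $U\subseteq(\m J)^*\subseteq J^{*sp}$. Also $J\cap U\subseteq J\cap(\Delta)\subseteq(x_1,x_2)J\subseteq\tau J$, so Corollary~\ref{one} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{FVV}}]\label{maximal}
Let $R$ be excellent and normal with perfect residue field and $\tau=\m$. If $J$ is a minimal $*$-reduction of $I$, then $\score{I}=J(J:I)=I(J:I)$.
\end{theorem}

\begin{proof}
Take $U$ as in Theorem~\ref{main}, and let $\ff$ minimally generate $J$. Then $Z(\ff)\subseteq\m=\tau\subseteq J:I$. By Lemma~\ref{nak}, a minimal generator of $J$ lying in $U$ could be omitted to give a smaller $*$-reduction. So $J\cap U\subseteq\m J=\tau J$, and Corollary~\ref{one} applies.
\end{proof}

Finally, we obtain \cite[Theorem~3.11]{FVV} over any residue field. The comparison of coefficients follows \cite[Lemma~3.10]{FVV}.

\begin{theorem}\label{frob}
Let $R$ be excellent and normal with $\m$-primary test ideal, and let $J$ be a minimal $*$-reduction of $I$. For all $q\gg0$,
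\[
\score{I^{[q]}}=J^{[q]}(J^{[q]}:I^{[q]})=I^{[q]}(J^{[q]}:I^{[q]}).
\]
\end{theorem}

\begin{proof}
Let $\ff$ minimally generate $J$. By \eqref{deep} and Lemma~\ref{minimal}, $J^{[q]}$ is a minimal $*$-reduction of $I^{[q]}$. Fix a test element $c$ and, by Artin--Rees, an $r\geq1$ with $\m^r:c\subseteq\tau$. For $q\gg0$ we have $Z(\ff^q)\subseteq\m^r\subseteq\tau\subseteq J^{[q]}:I^{[q]}$, and Proposition~\ref{decomp}(a) gives
\[
I^{[q]}=J^{[q]}+U,\qquad\text{where }U=I^{[q]}\cap(\m^rJ^{[q]})^*\subseteq(J^{[q]})^{*sp}.
\]
If $\sum a_if_i^q\in U$, then $\sum ca_if_i^q\in\m^rJ^{[q]}$. By \eqref{coeff}, $ca_i\in\m^r$, and so $a_i\in\tau$. Thus $J^{[q]}\cap U\subseteq\tau J^{[q]}$, and Corollary~\ref{one} applies.
\end{proof}

\section{Examples}

The general condition in Theorem~\ref{main}(b) is strictly weaker than the condition $UL\subseteq\m JL$ of \cite{FVV}, even for normal rings.

\begin{exm}
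Let $k$ be a perfect field of characteristic $p\equiv1\pmod 4$, let $F=z^2-x^4-y^4$, and let $R=k[[x,y,z]]/(F)$. This is a normal isolated singularity, so $\tau$ contains a power of $\m$. The monomial $(xyz)^{p-1}$ occurs in $F^{p-1}$, so $F^{p-1}\notin(x^p,y^p,z^p)$ and $R$ is $F$-pure by Fedder's criterion \cite{Fe}. Given $a\in\m$ and $w\in\fa^*$, choose $q$ with $a^q\in\tau$. Then $(aw)^q\in\fa^{[q]}$, so $aw\in\fa$ by $F$-purity. Hence $\m\subseteq\tau$.

Take $I=\m$, $J=(x,y)$ and $U=(z)$. For $q\geq p$,
\[
z\cdot z^q=(x^4+y^4)^{(q+1)/2}\in J^{2q}\subseteq J^qJ^{[q]}\subseteq\m^{[q/p]}J^{[q]}.
\]
Thus $z\in J^{*sp}\setminus J$, and so $L=\tau=\m$. By Lemma~\ref{minimal}, $J$ is a minimal $*$-reduction of $\m$. We have $UL\subseteq\tau I$, and $\score{\m}=\m^2$ by Theorem~\ref{maximal}. However, $UL\not\subseteq\m JL$, because $xz\notin\m^3$.
\end{exm}

Although normality is not needed in Theorem~\ref{main}(a)--(c), the assumption $U\subseteq J^{*sp}$ cannot be dropped. The $*$-core in the next example appears in \cite{Al}.

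\begin{exm}
Let $R=\mathbb F_2[[x,y]]/(xy)$, $I=\m$ and $J=(x+y)$. Tight closure can be tested modulo the minimal primes. Hence $K\subseteq\m$ is a $*$-reduction of $\m$ exactly when it maps onto the maximal ideals of both $\mathbb F_2[[x]]$ and $\mathbb F_2[[y]]$. Such a $K$ contains an element with linear part $x+y$, and this element is a unit multiple of $x+y$. So $J$ is the only minimal $*$-reduction, and $\score{\m}=J$.

Now $I=J+(x)$, $L=\m$, $Z(x+y)=0$ and $x(J:x)=(x^2)\subseteq JL$. Both conditions of Theorem~\ref{main}(a) therefore hold with $u_1=x$, and yet $\score{\m}\not\subseteq JL=\m^2$.
\end{exm}

\begin{thebibliography}{ERV2}

\bibitem[Ab]{Ab} Aberbach, I., \emph{Extension of weakly and strongly F-regular rings by flat maps}, J. Algebra \textbf{241} (2001), 799--807.

\bibitem[Al]{Al} Ales, T., \emph{The $*$-core of the graded maximal ideal in a Stanley--Reisner ring}, arXiv:1810.05896.

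\bibitem[CPU]{CPU} Corso, A., Polini, C., Ulrich, B., \emph{Core and residual intersections of ideals}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2579--2594.

\bibitem[Ep1]{Ep1} Epstein, N., \emph{A tight closure analogue of analytic spread}, Math. Proc. Cambridge Philos. Soc. \textbf{139} (2005), 371--383.

\bibitem[Ep2]{Ep2} Epstein, N., \emph{Reductions and special parts of closures}, arXiv:1002.2703.

\bibitem[ERV1]{ERV1} Epstein, N., R.G., R., Vassilev, J., \emph{Nakayama closures, interior operations, and core-hull duality}, arXiv:2007.12209.

\bibitem[ERV2]{ERV2} Epstein, N., R.G., R., Vassilev, J., \emph{A common framework for test ideals, closure operations, and their duals}, arXiv:2501.03797.

\bibitem[Fe]{Fe} Fedder, R., \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[FV]{FV} Fouli, L., Vassilev, J., \emph{The $cl$-core of an ideal}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 247--262.

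\bibitem[FVV]{FVV} Fouli, L., Vassilev, J., Vraciu, A., \emph{A formula for the $*$-core of an ideal}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4235--4245; arXiv:0910.4597 (October 2009).

\bibitem[HH1]{HH1} Hochster, M., Huneke, C., \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HH2]{HH2} Hochster, M., Huneke, C., \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[HS]{HS} Huneke, C., Swanson, I., \emph{Cores of ideals in $2$-dimensional regular local rings}, Michigan Math. J. \textbf{42} (1995), 193--208.

\bibitem[HV]{HV} Huneke, C., Vraciu, A., \emph{Special tight closure}, Nagoya Math. J. \textbf{170} (2003), 175--183.

\bibitem[RS]{RS} Rees, D., Sally, J., \emph{General elements and joint reductions}, Michigan Math. J. \textbf{35} (1988), 241--254.

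\bibitem[Vr1]{Vr1} Vraciu, A., \emph{$*$-independence and special tight closure}, J. Algebra \textbf{249} (2002), 544--565.

\bibitem[Vr2]{Vr2} Vraciu, A., \emph{Chains and families of tightly closed ideals}, Bull. London Math. Soc. \textbf{38} (2006), 201--208.

\end{thebibliography}
\end{document}
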